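\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Det}{\mathrm{det}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of the Stanley decomposition\\ for modules of covariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson and Hunziker decomposed the modules of $\GL(V)$-covariants of
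polynomial or dual polynomial type into Stanley spaces, indexed by tableaux
attached to non-intersecting lattice paths. Their proof rests on Jackson's
standard monomial theory for dual pairs, the RSK correspondence, and a
shellability theorem of Herzog and Trung. We give a short proof that uses none
of these. Apart from basic highest weight theory, the only theorem we quote is
Weyl's first fundamental theorem. The same argument treats the symplectic group.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to reprove, by elementary means, the main theorem of
Erickson and Hunziker \cite[Thm.~6.3.7]{EH23}. We restate it as
Theorem~\ref{thm:GL}, and the whole proof is in Sections~\ref{sec:paths}
and~\ref{sec:GL}. Section~\ref{sec:Sp} carries the method over to the companion
theorem for the symplectic group. We begin by reviewing the earlier work and
separating what we borrow from what we add.

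\subsection{Modules of covariants}

Let $W$ and $U$ be representations of a complex classical group $H$. The
equivariant polynomial maps $W\to U$ form the \emph{module of covariants}
$(\C[W]\otimes U)^H$. When $W$ is a sum of copies of the defining representation
$V$ and its dual, the ring $\C[W]^H$ is generated by quadratic contractions
$f_{ij}$. A \emph{Stanley decomposition} writes the module as a finite direct sum
of subspaces, each free of rank one over a polynomial ring in some of the
$f_{ij}$. The Hilbert--Poincar\'e series can be read off from it.

For $H=\GL(V)$ and trivial $U$, such a decomposition is due to Sturmfels
\cite{St90}. To reach polynomial representations and their duals, Erickson and
Hunziker start from Jackson's presentation of the ring of unipotent invariants
as a Gr\"obner algebra \cite{Ja03}. They translate its relations into conditions
on tableaux, pass to ordinary monomials by RSK, and finish with a shelling from
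\cite{HT92}. Their later paper \cite{EH26} also starts from Jackson's theory. It
includes the remaining rational types for $\GL(V)$ and the exterior powers for
the orthogonal group, which we do not consider.

\subsection{Linear bases}

Sturmfels and Sullivant \cite{SS06}, building on Simis and Ulrich \cite{SU00},
removed RSK from the Gr\"obner theory of determinantal \emph{rings}. They write
a matrix of rank $k$ as a sum of $k$ matrices of rank one and degenerate each
summand separately; see also \cite{Co24}. Our proof of linear independence
adapts their idea.

\smallskip
\noindent\emph{\textbf{New in this paper:}} We make this degeneration work for
\emph{modules}. We border the matrix $(f_{ij})$ by $k$ columns holding the
coordinates of the covectors, and give position $(i,j)$ the weight $ij$. The
$\ell$th summand of rank one then degenerates onto a single path, which carries
both the $\ell$th row of the tableau and the $\ell$th lattice path. This proves
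linear independence directly (Lemma~\ref{lem:indep}), so we never need a complete
set of relations. For spanning, the classical exchange argument of Sylvester and
Garnir (cf.~\cite[\S8.1]{Fu97}) is enough (Lemma~\ref{lem:span}). Jackson's
relations are also of this exchange type.

\subsection{Lattice paths}

To sort the basis into Stanley spaces we use Viennot's ``light and shadow''
construction \cite{Vi77}. The statement we need, Lemma~\ref{lem:paths}, is known
in the language of shellings \cite{HT92}. We include a direct proof by induction
on the number of paths.

\section{Lattice paths and matrices of rank one}\label{sec:paths}

\subsection{Paths and rims}

Write $[n]=\{1,\dots,n\}$. We draw $\mathbb Z^2$ in matrix coordinates and give
it the product order. Thus an \emph{antichain} is a sequence of points, each
strictly northeast of the one before. A \emph{path} takes unit steps south or
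east. A \emph{turn} is a point that the path enters from the north and leaves to
the east. Let $\delta=(1,-1)$ be the diagonal step to the southwest.

Let $R$ be a rectangle with northwest vertex $s$ and southeast vertex $t$, and
let $\{s,t\}\subseteq T\subseteq R$. The points of $R$ weakly northeast of some
point of $T$ form a Young diagram $\Lambda=\langle T\rangle$, justified to the
northeast. Its \emph{rim} is $\{u\in\Lambda\mid u+\delta\notin\Lambda\}$. We use
the usual correspondence between diagrams and paths:
\begin{enumerate}
\item[(a)] The rim of $\langle T\rangle$ is a path from $s$ to $t$ whose turns
lie in $T$.
\item[(b)] Every path $\bp$ from $s$ to $t$ is the rim of $\langle\bp\rangle$,
and each point of $\bp$ is weakly northeast of a turn or an end of $\bp$.
\end{enumerate}

\subsection{Families of paths}

\begin{dfn}
Let $0\le k\le q$ and $I=\{i_1<\dots<i_k\}\subseteq[p]$. We write $I\to\f$ if
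$\f$ is a union of disjoint paths $\bp_1,\dots,\bp_k$, where $\bp_\ell$ runs from
$(i_\ell,1)$ to $(p,q+1-\ell)$. The turns of these paths form the set $\cor(\f)$
of \emph{corners}. A set $S\subseteq[p]\times[q]$ is \emph{$I$-admissible} if
every antichain of $r\ge1$ points in $S$ has $r\le k$ and contains a point with
row index at least $i_r$.
\end{dfn}

\begin{lemma}\label{lem:paths}
If $S$ is $I$-admissible, then exactly one family $I\to\f$ satisfies
$\cor(\f)\subseteq S\subseteq\f$. Otherwise none does.
\end{lemma}

\begin{proof}
An antichain of $r$ points in $\f$ meets $r$ different paths, and so it meets some
$\bp_\ell$ with $\ell\ge r$. Hence every subset of $\f$ is admissible.

Now let $S$ be admissible. We use induction on $k$; if $k=0$, then $S$ is empty.
Let $R$ be the rectangle spanned by the prescribed ends $s,t$ of $\bp_k$, and put
\[
\Lambda=\langle (S\cap R)\cup\{s,t\}\rangle .
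\]
Suppose that $\cor(\f)\subseteq S\subseteq\f$. The other paths stay on the
northeast side of $\bp_k$, so $\Lambda\subseteq\langle\bp_k\rangle$. The turns of
$\bp_k$ lie in $S$, so equality holds by (b). Thus $\bp_k$ must be the rim of
$\Lambda$, and the other paths must solve the same problem for
$S'=S\setminus\bp_k$ and $I'=I\setminus\{i_k\}$. This gives uniqueness.

For existence, let $\bp_k$ be the rim of $\Lambda$. By (a), its turns lie in $S$.
To see that $S'$ is $I'$-admissible, we need only exclude an antichain of $k$
points in $S'$. Its southwest point $u$ would have row index at least $i_k$ and
column index at most $q+1-k$. Hence $u\in\Lambda\setminus\bp_k$, and so
$u+\delta\in\Lambda$. This point is in neither the first row nor the last column
of $R$, so it is weakly northeast of a point of $S$. That point extends the
antichain to $k+1$ points, a contradiction.

Induction now provides $\bp_1,\dots,\bp_{k-1}$. Their turns and ends lie outside
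$D=(R\setminus\Lambda)\cup\bp_k$, and $D$ is closed under moving south or west in
$[p]\times[q]$. By (b), these paths avoid $D$, and in particular they avoid
$\bp_k$.
\end{proof}

\subsection{Degeneration onto a path}

The next lemma is an explicit form of the well-known staircase degeneration of
the Segre variety.

\begin{lemma}\label{lem:rank}
Let $B,J\subset\mathbb Z$ be finite, and let $c$ be a complex $B\times J$ matrix
whose support is a maximal chain $L$ of $B\times J$. There are matrices $Z(\ep)$
of rank one, defined for $\ep>0$ and without zero entries, such that
$\ep^{-ij}Z_{ij}(\ep)\to c_{ij}$ for all $i,j$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Each step of $L$ enters a new row or a new column. Hence we can solve, one after
another, the equations
\[
\alpha_i\beta_j=c_{ij},\qquad a_i+b_j=ij\qquad\text{for }(i,j)\in L,
\]
with $\alpha_i,\beta_j\in\C^\times$ and $a_i,b_j\in\mathbb Z$. Put
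$Z_{ij}=\alpha_i\ep^{a_i}\cdot\beta_j\ep^{b_j}$. We must show that
$e_{ij}=a_i+b_j-ij$ is positive off $L$. If $L$ passes from column $j$ to the next
column $j'$ in row $h$, then $b_{j'}-b_j=h(j'-j)$, and so
\[
e_{ij'}-e_{ij}=(h-i)(j'-j).
\]
East of the part of $L$ in row $i$ we have $h>i$, and west of it we have $h<i$.
Thus $e_{ij}$ increases strictly as we move away from $L$ along row $i$.
\end{proof}

\section{Modules of covariants for the general linear group}\label{sec:GL}

\subsection{Generators}

Let $V$ have basis $e_1,\dots,e_k$, and let $W=V^{*p}\oplus V^q$. For a point
$(v_1^*,\dots,v_p^*,v_1,\dots,v_q)$ of $W$, write $x_{i\ell}$ and $y_{j\ell}$ for
the $\ell$th coordinates of $v_i^*$ and $v_j$. For $X\subseteq[p]$ with
$\#X\le k$, set
\[
f_{ij}=v_i^*(v_j)=\sum_{\ell=1}^k x_{i\ell}y_{j\ell},\qquad
\Det_X=\det(x_{i\ell})_{i\in X,\ k-\#X<\ell\le k}.
\]
Up to sign and reversal of the basis, $\Det_X$ is the function $\Det_{X^*}$ of
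\cite{EH23}. We number the elements of $X$ like the columns of this minor, as
$X(k-\#X+1)<\dots<X(k)$, and we put $X(\ell)=0$ for $\ell\le k-\#X$. We write
$|X|$ for the sum of the elements of $X$.

Fix a partition $\mu$ of $d$ with column lengths $c_1\le\dots\le c_m\le k$, and
let $U_\mu$ be the irreducible polynomial representation of highest weight $\mu$.
A \emph{word} is an expression
\begin{equation}\label{word}
f^A\,\Det_{X_1}\cdots\Det_{X_m},\qquad \#X_h=c_h,
\end{equation}
where $A$ is a $p\times q$ matrix of nonnegative integers and
$f^A=\prod f_{ij}^{A_{ij}}$. Let $M\subseteq\C[W]$ be the span of the words.

Weyl's first fundamental theorem (\cite{We39}, \cite[\S5.2]{GW09}) says that the
polynomial $\GL(V)$-invariants of any number of vectors and covectors are
generated by the contractions $v^*(v)$. It has the following standard
consequence.

\begin{lemma}\label{lem:gen}
We have $(\C[W]\otimes U_\mu^*)^{\GL(V)}\cong M$ as graded modules over the ring
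of invariants.
\end{lemma}

\begin{proof}
The left side is $\Hom_{\GL(V)}(U_\mu,\C[W])$. The tensor
$u=\bigotimes_h(e_{k-c_h+1}\wedge\dots\wedge e_k)\in V^{\otimes d}$ is a highest
weight vector for the reversed basis, and it generates a copy of $U_\mu$. So
$\varphi\mapsto\varphi(u)$ embeds the left side in $\C[W]$. By complete
reducibility, the maps $\varphi$ are exactly the restrictions of the equivariant
linear maps $V^{\otimes d}\to\C[W]$. These are the invariants of $W\oplus V^d$
that are linear in each of the last $d$ vectors $w_1,\dots,w_d$. By Weyl's
theorem they are spanned by the products
$f^A\,v^*_{a_1}(w_1)\cdots v^*_{a_d}(w_d)$. Up to scalars, the nonzero values of
these products at $u$ are the words.
\end{proof}

\subsection{Main result}

As in \cite{EH23}, the indexing by $k$ paths presupposes $k\le\min\{p,q\}$, which
we now assume. For larger $k$, see Remark~\ref{rem:large}.

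\begin{dfn}
A \emph{$\mu$-chain} is a sequence $\bC=(X_1,\dots,X_m)$ of subsets of $[p]$ such
that $\#X_h=c_h$ and $X_1(\ell)\le\dots\le X_m(\ell)$ for all $\ell$. Put
$\Det_\bC=\prod_h\Det_{X_h}$. We write $\bC\to I$ if $I=\{i_1<\dots<i_k\}$ is
obtained from $X_m$ by inserting the $k-c_m$ smallest missing positive integers.
(If $\mu=0$, read $X_m=\varnothing$ and $c_m=0$.) We write $\bC\to\f$ if
$\bC\to I\to\f$, and we let $N_I$ be the number of $\mu$-chains with $\bC\to I$.
\end{dfn}

Up to the last inserted element we have $i_\ell=\ell\ge X_m(\ell)$, and after it
we have $i_\ell=X_m(\ell)$. Therefore
\begin{equation}\label{I}
i_\ell=\max\{\ell,\,X_m(\ell)\}.
\end{equation}

\begin{theorem}[Erickson--Hunziker]\label{thm:GL}
There is a Stanley decomposition
\begin{equation}\label{decomp}
(\C[W]\otimes U_\mu^*)^{\GL(V)}\cong
\bigoplus_{\bC\to\f} f_{\cor(\f)}\,\C[f_{ij}\mid(i,j)\in\f]\cdot\Det_\bC ,
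\end{equation}
where $f_{\cor(\f)}=\prod_{(i,j)\in\cor(\f)}f_{ij}$. The Hilbert--Poincar\'e
series of this module is
\begin{equation}\label{series}
t^{d}\sum_I N_I\sum_{I\to\f}\frac{t^{2\#\cor(\f)}}{(1-t^2)^{\#\f}} ,
\end{equation}
and $\sum_I N_I$ is the dimension of the irreducible $\GL_p$-module $F^{(p)}_\mu$
of highest weight $\mu$. The same statements hold for covariants of type $U_\mu$,
upon exchanging vectors with covectors and $p$ with $q$, and transposing the
paths together with their corners.
\end{theorem}

In the notation of \cite{EH23}, the two cases are $(\sigma^+,\sigma^-)=(0,\mu)$
and $(\mu,0)$, and $N_I=\#\sigma_I$. The $\mathfrak k$-module $F_\lambda$ named
there is, up to a character, the dual of $F^{(p)}_\mu$ in the first case and
$F^{(q)}_\mu$ in the second. Hence $\sum_I N_I=\dim F_\lambda$. We prove the
theorem after constructing a basis of $M$.

\subsection{A linear basis}

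Call a word \emph{standard} if it has the form $f^A\Det_\bC$, where $\bC\to I$ is
a $\mu$-chain and $\supp A$ is $I$-admissible. Put $\wt A=\sum ij\,A_{ij}$. We
shall use the rearrangement inequality: among the bijections $\tau$ between two
finite sets of integers, the decreasing one is the unique minimizer of
$\sum_a a\,\tau(a)$.

\begin{lemma}\label{lem:span}
The standard words span $M$.
\end{lemma}

\begin{proof}
Compare the finitely many words~\eqref{word} of a given degree by the
lexicographic order on
\[
(|X_1|,\dots,|X_m|,-\wt A).
\]
It suffices to write each nonstandard word as a combination of smaller words. In
each of the two cases below, we mark some occurrences of covectors in the word.
The word is multilinear in the marked places, and we antisymmetrize over them.

\emph{Case 1: $X_h(\ell)>X_{h+1}(\ell)$ for some $h$ and $\ell$.} Mark the
elements of $X_h$ from $X_h(\ell)$ upward, and the elements of $X_{h+1}$ from
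$X_{h+1}(\ell)$ downward. There are $c_{h+1}+1$ marked covectors, and only their
last $c_{h+1}$ coordinates occur, so the antisymmetrization is zero. Each
permutation that preserves the two groups contributes the word itself. Any other
permutation replaces some elements of $X_h$ by smaller ones, and so it
contributes zero or, up to sign, a smaller word.

\emph{Case 2: the $X_h$ form a $\mu$-chain $\bC\to I$, but $\supp A$ is not
$I$-admissible.} Then $\supp A$ contains an antichain $(a_1,b_1),\dots,(a_r,b_r)$,
with $a_1>\dots>a_r$, such that either $r=k+1$, or else $r\le k$ and $a_1<i_r$.
In the latter case $i_r>a_1\ge r$, and so $X_m(r)=i_r>a_1$ by~\eqref{I}. Mark the
covectors in $f_{a_1b_1}\cdots f_{a_rb_r}$, and mark the $k+1-r$ elements
$X_m(r),\dots,X_m(k)$ of $X_m$, all of which exceed $a_1$. There are $k+1$ marked
covectors, so the antisymmetrization is zero. Each permutation that fixes
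$a_1,\dots,a_r$ contributes the word itself. One that permutes them nontrivially
among themselves keeps every $X_h$ and increases $\wt A$. Any other permutation
gives zero or decreases $|X_m|$.
\end{proof}

\begin{lemma}\label{lem:indep}
The standard words are linearly independent.
\end{lemma}

\begin{proof}
Take indeterminates $z_{ij}$ of weight $ij$, for $i\in[p]$ and
$j\in\{-k,\dots,-1\}\cup[q]$. Lift each standard word $f^A\Det_\bC$ to a polynomial
in these, by writing $z_{ij}$ for $f_{ij}$ and $z_{i,-\ell}$ for $x_{i\ell}$. The
diagonal term of each minor is its unique term of least weight. So the lift has
a unique monomial of least weight, namely
\begin{equation}\label{lightest}
z^A\prod_{h=1}^m\ \prod_{\ell>k-c_h}z_{X_h(\ell),-\ell}.
\end{equation}
This monomial determines $A$. It also determines $\bC$, because
$X_1(\ell)\le\dots\le X_m(\ell)$.

Suppose that a nontrivial combination of standard words vanishes on $W$. Let $G$
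be the same combination of the lifts, and let $G_0$ be its part of least weight,
say $w$. Since the monomials~\eqref{lightest} are distinct, one of them occurs in
$G_0$. Fix it, and use Lemma~\ref{lem:paths} to choose a family $\bC\to I\to\f$
containing $\supp A$. Let $L_\ell$ be the maximal chain of
$[p]\times(\{-\ell\}\cup[q])$ that descends column $-\ell$ to row $i_\ell$, then
follows $\bp_\ell$, and ends along the last row. Since $X_h(\ell)\le i_\ell$, our
monomial is supported on $L=L_1\cup\dots\cup L_k$.

Let $c^\ell$ be any matrix with support $L_\ell$, and let $Z^\ell(\ep)$ be given by
Lemma~\ref{lem:rank}. As $Z^\ell$ has rank one and no zero entries, there is a
point of $W$ at which
\[
x_{i\ell}=Z^\ell_{i,-\ell}\quad\text{and}\quad x_{i\ell}\,y_{j\ell}=Z^\ell_{ij}
\qquad\text{for all } i\in[p],\ j\in[q],\ \ell\in[k].
\]
Extend $Z^\ell$ and $c^\ell$ by zero to the other negative columns. Evaluating our
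relation at this point gives $G(Z^1+\dots+Z^k)=0$. Dividing by $\ep^w$ and letting
$\ep\to0$, we obtain
\[
G_0(c^1+\dots+c^k)=0.
\]
The sums $c^1+\dots+c^k$ are dense in the space of matrices supported on $L$.
Hence $G_0$ vanishes on this coordinate subspace, and so it contains no monomial
supported on $L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
By Lemmas~\ref{lem:gen}, \ref{lem:span} and~\ref{lem:indep}, the standard words
are a basis of the module. Lemma~\ref{lem:paths} partitions this basis into the
sets
\[
\{f^A\Det_\bC\mid \cor(\f)\subseteq\supp A\subseteq\f\},\qquad \bC\to\f .
\]
Each set consists of the products of $f_{\cor(\f)}\Det_\bC$ with all monomials in
the $f_{ij}$, $(i,j)\in\f$. This proves~\eqref{decomp}, including the freeness of
the summands. Since $\deg f_{ij}=2$ and $\deg\Det_\bC=d$, we
obtain~\eqref{series}. The substitution $i\mapsto p+1-i$ turns $X_m,\dots,X_1$
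into the columns of a semistandard tableau of shape $\mu$ with entries in $[p]$.
This is a bijection, so $\sum_I N_I=\dim F^{(p)}_\mu$. For type $U_\mu$, apply the
result to $V^*$ in place of $V$.
\end{proof}

\begin{ex}[$k=2$, $p=q=3$, $\mu=(1)$]
Here $\Det_{\{i\}}=x_{i2}$. The word $f_{21}f_{12}\,x_{32}$ is not standard, and
Case~2 rewrites it using the vanishing of the $3\times3$ determinant with rows
$(x_{i2},f_{i1},f_{i2})$. We have $N_{\{1,2\}}=2$ and $N_{\{1,3\}}=1$, and each of
these two sets starts three families. The series is
\[
t\left(2\cdot\frac{1+t^2+t^4}{(1-t^2)^8}+\frac{1+2t^2}{(1-t^2)^7}\right)
=\frac{3t+3t^3}{(1-t^2)^8}.
\]
\end{ex}

\begin{rem}\label{rem:large}
If $k>k_0=\min\{p,q\}$, the theorem holds with families of $k_0$ paths starting in
the rows $i_1,\dots,i_{k_0}$ given by~\eqref{I}. Indeed, no antichain has more
than $k_0$ points, so Lemma~\ref{lem:span} is unaffected. In
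Lemma~\ref{lem:indep}, for $\ell>k_0$ one lets $L_\ell$ descend the whole of
column $-\ell$.
\end{rem}

\section{Modules of covariants for the symplectic group}\label{sec:Sp}

Let $V$ have dimension $2k$ and symplectic form $\omega$, and let $W=V^n$ with
$n\ge2k$. Choose coordinates $x_{i\ell},y_{i\ell}$ ($\ell\in[k]$) of the vectors
$v_i$ so that
\[
f_{ij}=\omega(v_i,v_j)=\sum_{\ell=1}^k(y_{i\ell}x_{j\ell}-x_{i\ell}y_{j\ell}).
\]
Define $\Det_X$, words and $\mu$-chains as before, with $p=q=n$ and with $A$
supported on $P=\{(i,j)\mid 1\le i<j\le n\}$. Now $\bC\to I$ means that
\begin{equation}\label{ISp}
i_\ell=\max\{2\ell,\,X_m(\ell)\},
\end{equation}
and $I\to\f$ means that $\f$ is a union of disjoint paths $\bp_\ell\subseteq P$
from $(1,i_\ell)$ to $(n-2\ell+1,n)$, for $\ell\in[k]$. Put
\[
E_{k+1}=\varnothing,\qquad
E_\ell=\{(1,i_\ell),\ (n-2\ell+1,n)\}\cup(E_{\ell+1}+\delta).
\]
The \emph{corners} of $\bp_\ell$ are its turns outside $E_\ell$, and $\cor(\f)$ is
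the set of corners of all the paths. The following is \cite[Thm.~6.5.4]{EH23},
with a necessary adjustment to the corners that we explain in
Remark~\ref{rem:shadow}.

\begin{theorem}[Erickson--Hunziker]\label{thm:Sp}
Let $U_\mu$ be the irreducible representation of $\Sp(V)$ of highest weight $\mu$.
With the definitions above, $(\C[V^n]\otimes U_\mu)^{\Sp(V)}$ has the Stanley
decomposition on the right side of~\eqref{decomp} and the Hilbert--Poincar\'e
series~\eqref{series}. Moreover, $\sum_I N_I=\dim F^{(n)}_\mu$.
\end{theorem}

\begin{proof}
Call $S\subseteq P$ \emph{$I$-admissible} if every antichain of $r\ge1$ points in
$S$ has $r\le k$ and contains a point with \emph{column} index at least $i_r$.
Note that an antichain in $P$ consists of nested pairs $(a_1,b_1),\dots,(a_r,b_r)$:
\begin{equation}\label{nested}
a_r<\dots<a_1<b_1<\dots<b_r .
\end{equation}
It suffices to check the four lemmas used in the proof of Theorem~\ref{thm:GL}.

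\emph{Generators (Lemma~\ref{lem:gen}).} The module $U_\mu$ is self-dual. Form $u$
from the vectors $e_\ell$ defined by $\omega(e_\ell,v_i)=x_{i\ell}$, which span an
isotropic subspace. Weyl's theorem for $\Sp(V)$ says that the invariants of any
number of vectors are generated by the contractions $\omega(v,v')$. Products
containing a factor $\omega(w_a,w_b)$ vanish at $u$, and the others give the
words.

\emph{Spanning (Lemma~\ref{lem:span}).} Case~1 is unchanged. In Case~2 we have an
antichain~\eqref{nested} with $r=k+1$, or with $r\le k$ and $i_r>b_r\ge2r$. In the
latter case $X_m(r)>b_r$ by~\eqref{ISp}. Mark $X_m(r),\dots,X_m(k)$ and all $2r$
vectors in $f_{a_1b_1}\cdots f_{a_rb_r}$. In each term of the expanded word, $k+1$
marked vectors contribute an $x$-coordinate. Two of them contribute the same
coordinate, so the antisymmetrization is zero. Permutations that change the set
of marked indices in $\Det_{X_m}$ give zero or decrease $|X_m|$. The others give
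the word itself if they preserve the nested matching, and they increase $\wt A$
if they do not. For the last claim, view a matching as an involution $\tau$, of
weight $\frac12\sum_a a\,\tau(a)$. The nested matching is the decreasing one.

\emph{Independence (Lemma~\ref{lem:indep}).} Lift $x_{j\ell}$ to $z_{-\ell,j}$. Let
$L_\ell\subset(\{-\ell\}\cup[n])\times[n]$ run along row $-\ell$ to column
$i_\ell$, follow $\bp_\ell$, and end down the last column. Choose the point of $W$
with $x_{j\ell}=Z^\ell_{-\ell,j}$ and $y_{i\ell}x_{j\ell}=Z^\ell_{ij}$. Then
$f_{ij}=\sum_\ell(Z^\ell_{ij}-Z^\ell_{ji})$. For $(i,j)\in P$ we have
$(j,i)\notin L_\ell$, so $\ep^{-ij}Z^\ell_{ji}\to0$. The extra terms disappear in
the limit, and the rest of the argument is the same.

\emph{Paths (Lemma~\ref{lem:paths}).} Subsets of a family are admissible as
before. Let $S$ be admissible, and form the diagrams $\langle T\rangle$ inside
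$[n]^2$. Suppose that $\cor(\f)\subseteq S\subseteq\f$, and put
$\Lambda_\ell=\langle\bp_\ell\rangle$ and
$S_\ell=S\setminus(\bp_1\cup\dots\cup\bp_{\ell-1})$. The path $\bp_{\ell+1}$ starts
in $\Lambda_\ell$ and avoids its rim, so
$\Lambda_{\ell+1}+\delta\subseteq\Lambda_\ell$. Hence $\Lambda_\ell$ contains
$S_\ell\cup E_\ell$. This set contains the turns and ends of $\bp_\ell$, so
\begin{equation}\label{recursion}
\Lambda_\ell=\langle S_\ell\cup E_\ell\rangle .
\end{equation}
This determines $\bp_1,\dots,\bp_k$ in turn, which gives uniqueness.

For existence, define $\Lambda_\ell$ and its rim $\bp_\ell$ recursively
by~\eqref{recursion}. We claim, for $\ell\le k+1$, that each point of $S_\ell$
either is the northeast end of an antichain of $\ell$ points in $S$, or lies in
$\langle E_\ell\rangle$. This is clear for $\ell=1$. If $u\in S_{\ell+1}$, then
$u+\delta$ is weakly northeast of a point of $S_\ell\cup E_\ell$. By induction,
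either $u$ extends an antichain of $\ell$ points, or
$u+\delta\in\langle E_\ell\rangle$. In the latter case, since $u+\delta$ is in
neither row $1$ nor column $n$, it is weakly northeast of a point of
$E_{\ell+1}+\delta$. This proves the claim.

In particular $S_{k+1}=\varnothing$, so the rims cover $S$. Let $R_\ell$ be the
rectangle spanned by $(1,i_\ell)$ and $(n-2\ell+1,n)$. By descending induction,
the points $(i,j)$ of $E_\ell$ lie in $R_\ell$ and satisfy $j-i\ge2\ell-1$. The
northeast end of an antichain of $\ell$ points in $S$ also lies in $R_\ell$, by
admissibility and~\eqref{nested}. Thus $\Lambda_\ell\subseteq R_\ell\cap P$. By
(a), $\bp_\ell$ is a path in $P$ with the prescribed ends, and its corners lie in
$S$. Finally, $(S_{\ell+1}\cup E_{\ell+1})+\delta\subseteq\Lambda_\ell$ gives
$\Lambda_{\ell+1}+\delta\subseteq\Lambda_\ell$, so the paths are disjoint.
\end{proof}

\begin{rem}\label{rem:shadow}
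The points of the sets $E_{\ell+1}+\delta$ make up the southwest ``shadows'' of the
ends in \cite[Def.~6.5.3]{EH23}. As worded there, a shadowed turn is discarded on
whichever path it lies, whereas we discard a point of $E_\ell$ only from
$\bp_\ell$. The two rules agree for $k\le2$, but in general the restriction is
needed. For example, take $k=3$, $n=8$ and $\bC=(\{8\})$, so that $I=\{2,4,8\}$.
Let $\bp_1$ hug the diagonal, and let $\bp_2$ be
\[
(1,4),\ (1,5),\ (2,5),\ (2,6),\ u,\ (3,7),\ (4,7),\ (4,8),\ (5,8),
\]
with $u=(3,6)$ or $u=(2,7)$. The turn $(3,6)$ lies in the shadow of $(1,8)$. If it
were discarded, these two families would have the same corners, and the sum
would not be direct.
\end{rem}

\end{document}
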